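\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\title{Efficient Discretization of Stochastic Integrals\\ under Arbitrary Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic minimum of the quadratic variation of the discretization error of a stochastic integral plus the cost of rebalancing. The integrand is any continuous semimartingale, all simple predictable schemes compete, and the cost of a trade is an arbitrary function of its size. The minimum has a closed form when this function is monotone or even. An example shows that the form can fail otherwise. For the cost $|h|^\beta$, Fukasawa obtained the sharp constants $1/6$ and $1/18$ under a restriction on the bias of a scheme. Without the restriction, the sharp constant is $\frac{2-\beta}{12}(1-\beta)^{-(1-\beta)/(2-\beta)}$ for $\beta\in[0,1]$ and zero for $\beta\in(1,2)$. In particular, unbiased schemes are inefficient for every $\beta\in(0,2)$.
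\end{abstract}

\section{Introduction}
To compute a stochastic integral $X\cdot Y$ up to a stopping time $\sigma$, or to trade according to it, one replaces the continuous semimartingale $X$ by a simple predictable process
\begin{equation}\label{scheme}
\hat X=\sum_{j\ge0}\xi_j1_{(\tau_j,\tau_{j+1}]},
\end{equation}
which we call a scheme. This causes an error $Z[\hat X]=(X-\hat X)\cdot Y$, and each trade $h_j=\xi_j-\xi_{j-1}$ has a price. Let $K$ be the density of the absolutely continuous part of $\langle Y\rangle$ relative to $\langle X\rangle$. For $\beta\in[0,2)$ and a positive continuous weight $\Gamma$, put
\[
C_\beta[\hat X]=\sum_{j\ge1,\ \tau_j\le\sigma}\Gamma_{\tau_j}|h_j|^\beta1_{\{h_j\ne0\}},\qquad
\mathcal I=\E\int_0^\sigma K^{\frac{2-\beta}{4-\beta}}\,\Gamma^{\frac2{4-\beta}}\,\dd\langle X\rangle .
\]
Fukasawa~\cite{F}, who writes $\Gamma=SK$, proved that
\begin{equation}\label{prod}
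\liminf_{n\to\infty}\E[C_\beta[X^n]]^{2/(2-\beta)}\,\E[\langle Z[X^n]\rangle_\sigma]\ge\mu\,\mathcal I^{(4-\beta)/(2-\beta)}
\end{equation}
with $\mu=1/6$ for $\beta\le1$ and $\mu=1/18$ for $\beta>1$. Both constants are sharp in his class of approximating sequences $X^n$. That class requires uniform integrability and, for $\beta>0$, that
\begin{equation}\label{ratio}
\sup_{j\ge1,\ \tau^n_j\le\sigma}\bigg|\frac{h^n_j}{X_{\tau^n_j}-X_{\tau^n_{j-1}}}-1\bigg|\to0\quad\text{in probability.}
\end{equation}

This result restricts both the schemes and the costs. A trader need not obey (\ref{ratio}). Moreover, minimum commissions, caps, tiers, lot sizes and one-sided taxes are not described by a power. We remove both restrictions.

A \emph{cost} is any Borel function $c:\R\to[0,\infty]$ with $c(0)=0$. The value $\infty$ forbids a trade. Put
\[
f_\lambda(x)=\lambda x^2-x^4/6 .
\]
We call $v:\R\to\R$ a \emph{subsolution of level $\lambda$} if
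\begin{equation}\label{sub}
v-f_\lambda\text{ is convex},\qquad v(x)-v(y)\le c(x-y)\ \text{ for all }x,y .
\end{equation}
Let $\Lambda(c)$ be the supremum of the levels $\lambda\ge0$ at which a subsolution exists. Suppose that a trade $h$ at time $t$ costs $\Gamma_tc(h)$. Our main result, Theorem~\ref{main}, says that the least value of $\langle Z[\hat X]\rangle_\sigma$ plus the total cost is
\begin{equation}\label{value}
\int_0^\sigma K\,\Lambda(\Gamma c/K)\,\dd\langle X\rangle+o(\Lambda(c))\qquad\text{as }\Lambda(c)\downarrow0,
\end{equation}
uniformly over all costs. The lower bound holds for all schemes. It is attained if $\langle Y\rangle=K\cdot\langle X\rangle$, which is also assumed for attainment in \cite{F}. For monotone costs it is attained without this assumption.

We compute $\Lambda$ for all monotone costs and all even costs. For instance, if $c$ is even and subadditive, then
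\[
\Lambda(c)=\inf_{h>0}\bigg\{\frac{h^2}{12}+\Big(\frac{3c(h)}{4h}\Big)^{2/3}\bigg\}.
\]
It follows that the sharp constant in (\ref{prod}) over all schemes is
\begin{equation}\label{mu}
\mu_\beta=\frac{2-\beta}{12}\,(1-\beta)^{-(1-\beta)/(2-\beta)},\qquad\beta\in[0,1],
\end{equation}
with $0^0=1$. It decreases strictly from $1/6$ to $1/12$. For $\beta\in(1,2)$ the sharp constant is zero.

Section~2 studies $\Lambda$ and is deterministic. Section~3 proves (\ref{value}). Section~4 treats power costs. It gives explicit efficient schemes, and it recovers the lower bounds of \cite{F} without uniform integrability.

The closest work after \cite{F} is that of Cai, Rosenbaum and Tankov~\cite{CRT1,CRT2}. They relate small-cost tracking to the long-run average control of Brownian motion, and we adopt this point of view. Their targets are multidimensional It\^o processes with continuous nondegenerate coefficients. Their impulse costs are sums of terms homogeneous of degrees $0$ and $1$. For such targets their results cover $\beta=0$ and $\beta=1$, and we claim no novelty for the values $\mu_0$ and $\mu_1$. The latter corresponds to the band of Whalley and Wilmott~\cite{WW}. The method of \cite{CRT1} rescales the problem to a fixed limit. A general cost has no scaling limit, so we need estimates whose constants do not depend on the cost.

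Fixed costs in several dimensions are treated by Gobet and Landon~\cite{GL} and by Altarovici, Muhle-Karbe and Soner~\cite{AMS}. Quartic test functions appear in \cite{AMS,CRT2}. Rosenbaum and Tankov~\cite{RT} optimize hitting-time schemes for integrands with jumps. Verification by subsolutions is classical in impulse control; see \cite{HST,DY} for the optimality of control bands under fixed plus linear costs. He, Yao and Zhang~\cite{HYZ} allow general setup costs in a one-sided inventory problem. Lemma~\ref{env} below uses the $c$-transform familiar from optimal transport. Lemma~\ref{rule} adapts the linear programming treatment of finite decision processes, which goes back to Manne~\cite{Manne}.

\section{Error--cost inequalities}
For a cost $c$, let
\[
\bar c(h)=\inf\{c(h_1)+\dots+c(h_k);\ k\ge1,\ h_1+\dots+h_k=h\}
\]
be its subadditive envelope. Replacing $c$ by $\bar c$ does not change the set of subsolutions. We call $c$ \emph{monotone} if it is nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$. Second derivatives are taken in the sense of distributions.

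Clearly $\Lambda$ is nondecreasing in $c$. Put $c^{[s]}(h)=s^{-4}c(sh)$ for $s>0$. The maps $v\mapsto s^{-4}v(s\,\cdot)$ and $v\mapsto\kappa v$ show that
\begin{equation}\label{scale}
\Lambda(c^{[s]})=s^{-2}\Lambda(c),\qquad\Lambda(\kappa c)\ge\kappa\Lambda(c)\quad(0<\kappa\le1).
\end{equation}
If $c$ is monotone and $s\ge1$, then $s^{-4}c\le c^{[s]}$. Hence
\begin{equation}\label{half}
\Lambda(\kappa c)\le\kappa^{1/2}\Lambda(c)\quad(0<\kappa\le1)\qquad\text{for monotone }c.
\end{equation}

For $a,b,w>0$, define
\begin{align*}
V(a,b,w)&=\frac{w^2}{12}+\frac{a^2+b^2}{24}-\frac{(a^2-b^2)^2}{576w^2},\\
G_c(a,b,w)&=V(a,b,w)+\frac1{2w}\Big(\frac{c(a)}a+\frac{c(-b)}b\Big).
\end{align*}
These quantities belong to a band rule, which moves $X-\hat X$ from $U$ down to $u$ and from $L$ up to $l$. Here $[u,U]$ has length $a$ and midpoint $s+w/2$, and $[L,l]$ has length $b$ and midpoint $s-w/2$. Write $g[x,y]=(g(y)-g(x))/(y-x)$. On an interval with midpoint $p$ and length $h$, this slope of $f_\lambda$ is $2\lambda p-2p^3/3-ph^2/6$. Therefore
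\begin{equation}\label{band}
f_\lambda[u,U]-f_\lambda[L,l]=2w\bigg\{\lambda-V(a,b,w)-\Big(s+\frac{a^2-b^2}{24w}\Big)^2\bigg\}.
\end{equation}
Choose $s$ so that the square vanishes. Let $v$ be a subsolution of level $\lambda$ and $\phi=v-f_\lambda$. Then
\begin{equation}\label{slack}
\begin{split}
2w(G_{\bar c}-\lambda)={}&\Big\{\frac{\bar c(a)}a-v[u,U]\Big\}+\Big\{\frac{\bar c(-b)}b+v[L,l]\Big\}\\
&+\{\phi[u,U]-\phi[L,l]\}.
\end{split}
\end{equation}
If $2w\ge|a-b|$, then $L\le u$ and $l\le U$, so all three terms are nonnegative. Thus
\begin{equation}\label{upper}
\Lambda(c)\le G_{\bar c}(a,b,w)\le G_c(a,b,w)\qquad\text{if }2w\ge|a-b|.
\end{equation}

To construct a subsolution, it is enough to check the trades that reduce the absolute error.

\begin{lem}\label{env}
Let $R>0$ and let $g$ be bounded and Lipschitz with
\begin{equation}\label{trunc}
\tfrac12g''\ge\lambda-x^2\wedge R^2 .
\end{equation}
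Suppose that $g(z)-g(x)\le\bar c(z-x)$ whenever $|x|<|z|\wedge R$. Then
\[
v(x)=\sup_h\{g(x+h)-\bar c(h)\}
\]
is a subsolution of level $\lambda$. It satisfies (\ref{trunc}) and $g\le v\le\sup g$, and its Lipschitz constant is at most that of $g$.
\end{lem}
{\it Proof: }The bounds are immediate, and subadditivity gives $v(x)-v(y)\le\bar c(x-y)$. Write $z=x+h$. If $|x|<R$, a point with $|z|>|x|$ does no better than $z=x$. So for every $x$ the supremum may be restricted to $|z|\wedge R\le|x|\wedge R$. For such $z$ and $t>0$,
\[
g(z+t)+g(z-t)-2g(z)\ge2t^2\{\lambda-(|x|+t)^2\wedge R^2\}.
\]
Using a nearly optimal $h$ for $x$ also at $x\pm t$, we get the same lower bound for $v(x+t)+v(x-t)-2v(x)$. Divide by $t^2$ and let $t\to0$ in the sense of distributions. \hfill////

\begin{lem}\label{size}
Let $\omega(c)$ be the infimum of those $w>0$ for which there are $a,b\in(0,w]$ with $\bar c(a)\le w^3a$ and $\bar c(-b)\le w^3b$. Then
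\[
\omega(c)^2/49\le\Lambda(c)\le2\omega(c)^2 .
\]
Consequently $\Lambda(\kappa c)\le98\kappa^{2/3}\Lambda(c)$ for $\kappa\ge1$.
\end{lem}
{\it Proof: }The upper bound follows from (\ref{upper}). Since $\omega(c^{[s]})=\omega(c)/s$, for the lower bound it suffices to show that $\omega(c)>7$ implies $\Lambda(c)\ge1$. After a reflection we may assume that $\bar c(h)>7^3h$ on $(0,7]$.

Let $g$ vanish outside $(-1,5)$, be symmetric about $2$, and have derivative
\begin{equation}\label{P}
P(x):=f_1'(x)+\tfrac43=\tfrac23(x+1)^2(2-x)
\end{equation}
on $[-1,2]$. Then $g$ is $C^1$, $|g'|\le8/3$, and (\ref{trunc}) holds with $\lambda=1$, $R=2$. Let $|x|<2$. If $z\le x$ or $z\ge5$, then $g(z)\le g(x)$. Otherwise $0<z-x<7$, and $g(z)-g(x)\le\frac83(z-x)\le\bar c(z-x)$. So Lemma~\ref{env} applies.

The last assertion follows from $\omega(\kappa c)\le\kappa^{1/3}\omega(c)$. \hfill////

\medskip
In the next two lemmas $\Lambda(c)=1$. By Lemma~\ref{size} we can fix
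\begin{equation}\label{ab}
a,b\in(0,8],\qquad\bar c(a)\le8^3a,\qquad\bar c(-b)\le8^3b.
\end{equation}
From now on $\epsilon\in(0,1/2)$, and $C_\epsilon$ denotes constants that depend on $\epsilon$ only. In particular they do not depend on $c$.

\begin{lem}\label{reg}
There is $R\ge16$, depending only on $\epsilon$, with the following property. Let $\lambda\in[0,2]$, and suppose that some $v$ satisfies (\ref{sub}) on $[-R,R]$ with $\bar c$ in place of $c$. Then there is a subsolution $\tilde v$ on $\R$ with
\[
|\tilde v|,\ |\tilde v'|\le C_\epsilon,\qquad\tfrac12\tilde v''\ge\lambda-\epsilon-x^2\wedge R^2 .
\]
\end{lem}
{\it Proof: }Normalize $v(0)=0$ and put $\phi=v-f_\lambda$. For $|x|\le R-8$, the one-sided derivatives of $\phi$ at $x$ lie between $\phi[x-b,x]$ and $\phi[x,x+a]$. By (\ref{ab}), $|v'(x)|\le C(1+|x|^3)$ there, with $C$ absolute. Hence $|v|\le C_0$ on $[-8,8]$, with $C_0$ absolute. Stepping towards $0$ by multiples of $a$ or $b$ gives $v(x)\le C_0+8^3|x|$ on $[-R,R]$.

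Put $C_1=C_0+64$. Choose $R\ge16$ so that $C_0+8^3|x|-\epsilon x^2<-C_1$ for $|x|\ge R-8$. Define
\[
g(x)=\max\{v(x)-\epsilon x^2,-C_1\}\ \text{ for }|x|\le R,\qquad g(x)=-C_1\ \text{ otherwise}.
\]
Then $|g|,|g'|\le C_\epsilon$. Also $g=v-\epsilon x^2$ on $[-8,8]$, and $g$ is constant for $|x|\ge R-8$. Inequality (\ref{trunc}) at level $\lambda-\epsilon$ is local, is preserved by maxima, and holds for constants on $\{|x|>2\}$. So it holds for $g$.

Let $|x|<|z|$. If $g(z)=-C_1$, then $g(z)\le g(x)$. Otherwise $|z|<R$ and $g(z)-g(x)\le v(z)-v(x)\le\bar c(z-x)$. Now apply Lemma~\ref{env}. \hfill////

\medskip
The next lemma gives a nearly optimal trading rule with finitely many states. One waits at points of type (W) and trades at points of type (T).

\begin{lem}\label{rule}
There are $\delta\in(0,1]$, $\lambda\le1+2\epsilon$, a nonempty finite set $E_0\subset[-C_\epsilon,C_\epsilon]$, and a Lipschitz function $v$ on an interval containing $E_0$ with $|v|,|v'|\le C_\epsilon$, such that each $x\in E_0$ satisfies one of the following:
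\begin{itemize}
\item[(W)] $v-f_\lambda$ is affine on $[x^-,x^+]$ for some $x^\pm\in E_0$ with $x^-<x<x^+$;
\item[(T)] $v(x)-v(y)=\bar c(x-y)+\delta|x-y|$ for some $y\in E_0\setminus\{x\}$.
\end{itemize}
\end{lem}
{\it Proof: }Take $R$ from Lemma~\ref{reg}. Let $E\subset[-R,R]$ be a finite set containing $0$ and $\pm R$, and put $E^*=E\cup\{-R-b,R+a\}$. For $x\in E$, let $x^\pm$ be its neighbours in $E^*$ and write $x=p_xx^++(1-p_x)x^-$. Given $\delta\in(0,1]$ and $\lambda\in[0,1+2\epsilon]$, consider the following system for $v:E^*\to\R$, where $\phi=v-f_\lambda$:
\begin{equation}\label{lp}
\begin{aligned}
\phi(x)&\le p_x\phi(x^+)+(1-p_x)\phi(x^-),&&x\in E,\\
v(x)&\le v(y)+\bar c(x-y)+\delta|x-y|,&&x\ne y\in E^*.
\end{aligned}
\end{equation}
Normalize a solution by $v(0)=0$, and extend it by interpolating $\phi$ linearly. Then $\phi$ is convex. Its extreme slopes are those on $[-R-b,-R]$ and $[R,R+a]$. So (\ref{ab}) gives $|v|,|v'|\le C_\epsilon$.

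Suppose that (\ref{lp}) were solvable at $\lambda=1+2\epsilon$ for every $(E,\delta)$. By the Arzel\`a--Ascoli theorem, the net of solutions would have a cluster point in $C[-R,R]$ as $E$ increases and $\delta$ decreases. This function would satisfy the hypothesis of Lemma~\ref{reg}, giving $\Lambda(c)\ge1+\epsilon$. So we can fix $(E,\delta)$ for which there is no solution at $1+2\epsilon$.

The set of $\lambda\in[0,1+2\epsilon]$ for which (\ref{lp}) is solvable is closed. It contains $0$, as $v=0$ shows. Let $\lambda<1+2\epsilon$ be its maximum and $v$ a solution. Call an inequality in (\ref{lp}) \emph{tight} if equality holds, and call the points on its right side its \emph{successors}. It suffices to find a nonempty $E_0\subset E^*$ in which every point has a tight inequality with all successors in $E_0$.

If there is no such set, we can remove points one at a time. This lists $E^*$ as $x_1,x_2,\dots$ so that every tight inequality at $x_i$ has a successor among $x_1,\dots,x_{i-1}$. Add $t^i$ to $v(x_i)$ for each $i$. For small $t>0$ all inequalities in (\ref{lp}) become strict. Then $\lambda$ can be increased, a contradiction. \hfill////

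\medskip
We now compute $\Lambda$.

\begin{thm}\label{closed}
If $c$ is monotone, then
\begin{equation}\label{mono}
\Lambda(c)=\inf\{G_c(a,b,w);\ a,b>0,\ 2w\ge a+b\}.
\end{equation}
If $c$ is even, then
\begin{equation}\label{even}
\Lambda(c)=\inf_{h,w>0}\Big\{\frac{h^2+w^2}{12}+\frac{\bar c(h)}{hw}\Big\}
=\inf_{h>0}\Big\{\frac{h^2}{12}+\Big(\frac{3\bar c(h)}{4h}\Big)^{2/3}\Big\}.
\end{equation}
\end{thm}
{\it Proof: }The second equality in (\ref{even}) is a minimization in $w$. In both cases (\ref{upper}) bounds $\Lambda(c)$ by the infimum. By scaling, it remains to construct a subsolution of level $1$ when the infimum is at least $1$.

Let $c$ be even. For $|x|<|z|$, put $h=|z-x|$ and $w=|z+x|$. Then
\[
f_1(z)-f_1(x)=hw\Big(1-\frac{h^2+w^2}{12}\Big)\le\bar c(h).
\]
So Lemma~\ref{env} applies to $g=\max\{f_1,0\}$ with $R=\sqrt6$.

Let $c$ be monotone. For $|\theta|\le4/3$ the cubic $f_1'+\theta$ has real roots $r_1\le r_2\le r_3$. They are continuous in $\theta$, with $r_1\in[-2,-1]$ and $r_3\in[1,2]$. Let $v_\theta(x)=f_1(x)+\theta x$ on $[r_1,r_3]$, extended continuously by constants. This function is $C^1$, nonincreasing to the left of $r_2$ and nondecreasing to the right. It satisfies (\ref{trunc}) with $\lambda=1$, $R=2$.

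Let $T_+$ be the set of $\theta$ for which $v_\theta(x)-v_\theta(y)\le c(x-y)$ whenever $x>y$. Define $T_-$ likewise with $x<y$. Both sets are closed. Since $v_{-4/3}$ is nonincreasing and $v_{4/3}$ is nondecreasing, both are nonempty.

Suppose that $\theta$ lies in neither set. Project a violating pair with $x>y$ onto $[r_2,r_3]$, and one with $x<y$ onto $[r_1,r_2]$. Both violations persist because $c$ is monotone. We obtain $L<l\le u<U$ with
\[
f_1[u,U]+\theta>c(a)/a,\qquad-f_1[L,l]-\theta>c(-b)/b,
\]
where $a=U-u$ and $b=l-L$. Adding these and using (\ref{band}) gives $G_c(a,b,w)<1$ with $2w\ge a+b$, a contradiction. So $T_+$ and $T_-$ cover $[-4/3,4/3]$. By connectedness they share a point $\theta$, and $v_\theta$ is a subsolution. \hfill////

\begin{rem}\upshape
Let $c(h)=\kappa|h|$ for $h\in\delta\mathbb Z$, and forbid all other trades. Then $\Lambda(c)=\delta^2/12+(3\kappa/4)^{2/3}$. The losses due to the lot size and to the linear cost add exactly.
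\end{rem}

One might expect the best band rule for $\bar c$ to give $\Lambda(c)$ for every cost. This is false, which is why Section~3 relies on Lemma~\ref{rule}.

\begin{thm}\label{counter}
There is a cost $c$ with
\[
\Lambda(c)=1<\inf\{G_{\bar c}(a,b,w);\ a,b,w>0,\ 2w\ge|a-b|\}.
\]
\end{thm}
{\it Proof: }Let $\kappa>0$ be small and let $P$ be the cubic in (\ref{P}). Define $x_1<x_2<x_3<-1<x_4<1<x_5$ by
\[
P(x_1)=2\kappa,\quad P(x_2)=\tfrac32\kappa,\quad P(x_3)=P(x_4)=\kappa,\quad P(x_5)=\tfrac12\kappa .
\]
As $\kappa\to0$, the first four points tend to $-1$ and $x_5$ tends to $2$. Put $d=x_5-x_2$, $H_1=[x_1,x_3]$ and $H_2=[-1,x_5]$. Let $v$ be a $C^1$ function whose derivative equals $0$, $P-2\kappa$, $-\kappa$ and $P-\kappa$ on $(-\infty,x_1]$, $H_1$, $[x_3,-1]$ and $H_2$ respectively, and is $d$-periodic on $[x_2,\infty)$. Since $|x_2|<x_5$, the function $\phi=v-f_1$ is convex, and its maximal intervals of affinity are $H_1$ and $H_2$.

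Put $k_0=v(x_5)-v(x_2)$, which is close to $9/2$, and $k_1=v(x_1)-v(x_4)>0$. Set
\[
c(d)=k_0,\qquad c(-h)=\min\{\kappa h,k_1\}\quad(h\ge0),
\]
and $c=\infty$ elsewhere.

First we check that $v$ is a subsolution. Let $F(x)=v(x)-v(x-d)$. Then $F\le0$ on $(-\infty,x_4]$ and $F=k_0$ on $[x_5,\infty)$. On $(x_1+d,x_5)$ we have $F''=2((x-d)^2-x^2)<0$, so $F'>0$ on $[x_1+d,x_5)$. On $(x_4,x_1+d]$ we have $F'=P-\kappa$, which is positive because $P$ is unimodal on $[-1,2]$. Hence $F\le k_0$, with equality only on $[x_5,\infty)$.

Next let $x<y$. If $y\ge x_1+d$, then $F(y)>0$, so $F(x)\le F(y)$. Thus shifting both points by $-d$ does not decrease $v(x)-v(y)$. To the left of $x_1+d$, the derivative $v'$ is negative only on $(x_1,x_4)$. Therefore $v(x)-v(y)\le k_1$ for all $x<y$. As $v'\ge-\kappa$, it follows that $v$ is a subsolution of level $1$.

Suppose that $\tilde v$ is a subsolution of a level above $1$. Then $\psi=\tilde v-v$ is strictly convex on $H_1$ and on $H_2$. The cost inequalities give
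\[
\psi(x_5)\le\psi(x_2),\quad\psi(x_1)\le\psi(x_4),\quad\psi(x_3)\le\psi(-1),\quad\psi'_+(-1)\ge0 .
\]
So the maximum of $\psi$ on $H_1\cup H_2$ is attained at an interior point, which is impossible. Thus $\Lambda(c)=1$.

Finally suppose that $G_{\bar c}(a,b,w)\to1$ along a sequence with $2w\ge|a-b|$. Here $V\ge(a^2+b^2+w^2)/36$ and $\bar c(a)\ge k_0$. So along a subsequence the points $L,l,u,U$ in (\ref{slack}) converge, with $a,w>0$ in the limit. All three terms in (\ref{slack}) tend to zero. In the limit the third term is
\[
\int_0^1\{\phi'(u+ta)-\phi'(L+tb)\}\,\dd t,
\]
and $u+ta>L+tb$ for $0<t<1$. Hence $[u,U]$ lies in $H_1$ or $H_2$. In particular $a<d$, and $\bar c(h)=k_0+c(h-d)$ for $h$ near $a$. The first term now gives $v(U)-v(u)=k_0+c(a-d)$. This forces $F(U)=k_0$, so $U=x_5$ and
\[
v(x_2)-v(u)=\min\{\kappa(u-x_2),k_1\},\qquad u>x_2 .
\]
This is impossible, because $v'(x_2)>-\kappa$ and $v(x_2)-v(u)<v(x_1)-v(u)\le k_1$. \hfill////

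\section{Efficiency for arbitrary costs}
We work on a filtered probability space under the usual conditions. Let $X$ be a continuous semimartingale. Write $A=\langle X\rangle$, and let $B$ be the total variation process of the drift of $X$. Let $Y$ be a semimartingale with predictable quadratic variation $\langle Y\rangle$, and let $\sigma$ be a finite stopping time.

By \cite[I.3.13]{JS}, $A$ has a predictable density relative to $A+\langle Y\rangle$. Its zero set $\Sigma$ is predictable and $\dd A$-null, and
\[
\dd\langle Y\rangle=K\,\dd A+1_\Sigma\,\dd\langle Y\rangle
\]
with $K\ge0$ predictable. We assume nothing more about $K$.

In a scheme (\ref{scheme}), the stopping times start from $\tau_0=0$, increase strictly while finite, and tend to infinity. Each $\xi_j$ is $\mathcal F_{\tau_j}$-measurable, and we set $\hat X_0=\xi_0$. With $D=X-\hat X$ we have $\langle Z[\hat X]\rangle_\sigma=\int_0^\sigma D^2\dd\langle Y\rangle$. Sums over trades run over $j\ge1$.

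We allow several cost components with different weights. Let $\Gamma^1,\dots,\Gamma^m$ be positive continuous adapted processes. For each $n$, let $c^{n,1},\dots,c^{n,m}$ be costs. For $\gamma\in(0,\infty)^m$ put $c^n_\gamma=\sum_l\gamma^lc^{n,l}$ and $|\gamma|=\max_l\gamma^l$. Our only assumption on the costs is
\[
0<\lambda_n:=\Lambda(c^{n,1}+\dots+c^{n,m})<\infty,\qquad\lambda_n\to0 .
\]
Define $L_n(k,\gamma)=k\Lambda(c^n_\gamma/k)/\lambda_n$ for $k>0$, and $L_n(0,\gamma)=0$. Put
\[
J_n[\hat X]=\langle Z[\hat X]\rangle_\sigma+\sum_{\tau_j\le\sigma}c^n_{\Gamma_{\tau_j}}(h_j),\qquad I_n=\int_0^\sigma L_n(K,\Gamma)\,\dd A .
\]

\begin{thm}\label{main}
\begin{enumerate}
\item For every sequence of schemes $X^n$, the negative part of $J_n[X^n]/\lambda_n-I_n$ tends to $0$ in probability.
\item Suppose that $\langle Y\rangle=K\cdot A$, or that all the costs are monotone. Then there are schemes $X^n$ with $J_n[X^n]/\lambda_n-I_n\to0$ in probability.
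\item Suppose that $\E[\langle Y\rangle_\sigma+A_\sigma+B_\sigma]<\infty$ and that all $\Gamma^l$ and $1/\Gamma^l$ are bounded up to $\sigma$. Then parts 1 and 2 hold in $L^1$. In particular, under the hypothesis of part 2,
\[
\inf_{\hat X}\E[J_n[\hat X]]=\lambda_n\E[I_n]+o(\lambda_n).
\]
\end{enumerate}
\end{thm}

The proof rests on two pathwise estimates for constant weights. A \emph{generalized scheme} is defined like a scheme, except that finitely many trades may occur at the same time. Each of them is charged separately.

\begin{lem}\label{path}
Let $\lambda=\Lambda(c)\in(0,\infty)$ and $s\ge0$. Below, $\eta$ is some predictable process with $|\eta|\le C_\epsilon\lambda^{3/2}$, and the inequalities hold almost surely for all $t\ge s$.
\begin{enumerate}
\item Every scheme satisfies
\begin{multline*}
\int_s^t(D^2\wedge C_\epsilon\lambda)\,\dd A+\sum_{s\le\tau_j<t}c(h_j)\\
\ge(1-2\epsilon)\lambda(A_t-A_s)+\int_s^t\eta\,\dd X-C_\epsilon\lambda^2 .
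\end{multline*}
\item From any bounded $\mathcal F_s$-measurable value $D_s$, one can start a generalized scheme with $D^2\le C_\epsilon\lambda$ on $(s,\infty)$ and
\begin{multline*}
\int_s^tD^2\dd A+\sum_{s\le\tau_j<t}c(h_j)\\
\le(1+2\epsilon)\lambda(A_t-A_s)+\int_s^t\eta\,\dd X+C_\epsilon(\lambda^2+\lambda^{3/2}|D_s|).
\end{multline*}
The errors between simultaneous trades are bounded by a deterministic constant, which may depend on $c$ and on the bound for $D_s$.
\end{enumerate}
\end{lem}
{\it Proof: }Replacing $X$ by $X/\sqrt\lambda$ and $c$ by $c^{[\sqrt\lambda]}$, we may assume $\lambda=1$.

For part 1, apply Lemma~\ref{reg} to a subsolution of level at least $1-\epsilon$, and call the result $v$. A trade $h$ lowers $v(D)$ by at most $c(h)$. Between trades we use the It\^o--Tanaka and occupation times formulas \cite[VI.1]{RY}. This gives
\[
v(D_t)-v(D_s)\ge\int_s^tv'_-(D)\,\dd X+\int_s^t(1-2\epsilon-D^2\wedge R^2)\,\dd A-\sum_{s\le\tau_j<t}c(h_j),
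\]
and the claim follows from the bounds on $v$ and $v'$.

For part 2, take $\delta$, $E_0$ and $v$ from Lemma~\ref{rule}. Fix one alternative, with its successors, at each point of $E_0$. A \emph{move} of size $h\neq0$ means a fixed finite string of simultaneous trades with sum $h$ and total cost at most $\bar c(h)+\delta|h|$. Only finitely many sizes will be used, which gives the last assertion.

Fix $x_0\in E_0$. At time $s$, bring $D$ into $[x_0,x_0+a)$ by moves of sizes $a$ and $-b$ from (\ref{ab}). Wait until $D$ hits $x_0$ or $x_0+a$, and in the second case make a move of size $a$. These trades cost at most $C_\epsilon(1+|D_s|)$. During the wait,
\[
D^2\dd A=\tfrac16\dd(D^4)-\tfrac23D^3\dd X .
\]
So this initial phase is absorbed by the last two terms of the claimed bound.

Now $D\in E_0$. At a point $x$ of type (W), wait until $D$ hits $x^-$ or $x^+$. At a point of type (T), make a move of size $x-y$. There is no cycle of moves, since summing (T) over a cycle would equate $0$ with a positive number. Each wait requires $X$ to travel a distance bounded below. Hence the trading times do not accumulate.

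A move costs at most the decrease in $v(D)$. During a wait, (W) and It\^o's formula give
\[
D^2\dd A\le(1+2\epsilon)\,\dd A+v'(D)\,\dd X-\dd v(D).
\]
Summing these contributions proves the claim. \hfill////

\medskip\noindent
{\it Proof of Theorem~\ref{main}: }
\emph{Step 1: bounds on $L_n$.} By (\ref{scale}), $L_n$ is nondecreasing in each variable. It is homogeneous of degree one and equals $1$ at $(1,\dots,1)$. So it lies between the least and the greatest of its arguments. If each argument changes by a factor in $[1/t,t]$, then so does $L_n$. Put $\bar L=\sup_nL_n$. Lemma~\ref{size} gives
\[
\bar L(k,\gamma)\le98k^{1/3}|\gamma|^{2/3}\qquad(k\le|\gamma|).
\]
Thus the $L_n$ are equicontinuous at every point of $[0,\infty)\times(0,\infty)^m$, and $\bar L$ is continuous. Also
\[
I_n\le\bar I:=\int_0^\sigma(K\vee|\Gamma|)\,\dd A<\infty .
\]
For monotone costs, (\ref{half}) gives
\begin{equation}\label{large}
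\bar L(k,\gamma)/k\le(|\gamma|/k)^{1/2}\qquad(k\ge|\gamma|).
\end{equation}

\emph{Step 2: freezing the weights.} Fix $N\ge1$. Let $K^N$ and $\Gamma^N$ be obtained by projecting $K$ and each component of $\Gamma$ onto $[1/N,N]$, except that $K^N=N$ on $\Sigma$.

Take deterministic times $0=t_0<\dots<t_p<t_{p+1}=\infty$. Take $\mathcal F_{t_i}$-measurable $(k_i,\gamma_i)$ with finitely many values in $[1/N,N]^{1+m}$, and put $(\tilde K,\tilde\Gamma)=(k_i,\gamma_i)$ on $(t_i,t_{i+1}]$. Step processes are dense in $L^1$ of any finite measure on the predictable $\sigma$-field. We use the measure
\[
H\mapsto\E\Big[(1+A_\sigma+\langle Y\rangle_\sigma)^{-1}\int_0^\sigma1_H\,\dd(A+\langle Y\rangle)\Big].
\]
Since $\Gamma$ is continuous, there is a sequence of such choices, written $p\to\infty$, along which
\[
\int_0^\sigma|\tilde K-K^N|\,\dd(A+\langle Y\rangle)+\sup_{0<t\le\sigma+1}\max_l|\tilde\Gamma^l_t-(\Gamma^N_t)^l|\to0
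\]
in probability.

Let $\Theta\ge1$ be the least number such that $\Theta^{-1}\le\Gamma^l_t/\gamma^l_i\le\Theta$ for all $l$, $i$ and $t\in[t_i,t_{i+1}]\cap[0,\sigma]$. Put
\begin{gather*}
e_1=\int_0^\sigma\sup_n|L_n(\tilde K,\tilde\Gamma)-L_n(K,\Gamma)|\,\dd A,\\
e_2=\int_0^\sigma\frac{\bar L(\tilde K,\tilde\Gamma)}{\tilde K}|K-\tilde K|\,\dd A,\qquad
e_3=\int_0^\sigma\frac{\bar L(\tilde K,\tilde\Gamma)}{\tilde K}1_\Sigma\,\dd\langle Y\rangle .
\end{gather*}
None of these variables depends on $n$. As $p\to\infty$, dominated convergence replaces $(\tilde K,\tilde\Gamma)$ by $(K^N,\Gamma^N)$ in the three integrals. The integrand of $e_2$ is then at most
\[
\bar L(1/N,\Gamma^N)+K1_{\{K>N\}}\qquad\dd A\text{-a.e.}
\]
Letting $N\to\infty$ and using Step~1, we conclude that $\Theta-1$, $e_1$ and $e_2$ tend to $0$ in probability. Under the hypothesis of part 2 so does $e_3$, either trivially or by (\ref{large}). Under the hypothesis of part 3, the convergences of the $e_i$ hold in $L^1$, and $\Theta\le N^2$ for large $N$.

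\emph{Step 3: the lower bound.} On $\{t_i<\sigma\}$, apply part 1 of Lemma~\ref{path} with $s=t_i$, $t=t_{i+1}\wedge\sigma$ and $c=c^n_{\gamma_i}/k_i$. We do this separately for each value of $(k_i,\gamma_i)$. Here
\[
\Lambda(c)=\lambda_nL_n(k_i,\gamma_i)/k_i\in(0,N^2\lambda_n].
\]
Multiply by $k_i/\lambda_n$ and sum over $i$. Because $D^2$ is truncated, replacing $\tilde K$ by $K$ changes the error term by at most $C_\epsilon e_2$. We obtain
\begin{equation}\label{low}
\Theta J_n[X^n]/\lambda_n+C_\epsilon e_2\ge(1-2\epsilon)(I_n-e_1)-r_n,
\end{equation}
where
\[
r_n=C\Big(\lambda_n+\lambda_n^{1/2}\Big|\int_0^\sigma\eta^n\dd X\Big|\Big),\qquad|\eta^n|\le1,
\]
and $C$ does not depend on $n$. The stochastic integrals are bounded in probability, so $r_n\to0$ in probability. Under the hypothesis of part 3, $r_n\to0$ in $L^1$.

Let $n\to\infty$, $p\to\infty$, $N\to\infty$ and $\epsilon\to0$, in this order. Since $I_n\le\bar I$, (\ref{low}) proves part 1. The negative part in question is at most $\bar I$, so the $L^1$ version follows as well.

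\emph{Step 4: the upper bound.} Start from $\xi_0=X_0$. On $[t_i,t_{i+1})$, trade as in part 2 of Lemma~\ref{path} for the cost $c^n_{\gamma_i}/k_i$. Then $D^2\le C_\epsilon\lambda_n\bar L(\tilde K,\tilde\Gamma)/\tilde K$. Let $J_n'$ be the criterion of this generalized scheme, with only the trades strictly before $\sigma$ charged. Summing as in Step~3 gives
\begin{equation}\label{up}
J_n'/\lambda_n\le\Theta\{(1+2\epsilon)(I_n+e_1)+r_n\}+C_\epsilon(e_2+e_3),
\end{equation}
with $r_n$ of the same form.

It remains to separate simultaneous trades. Keep the positions $\xi_j$, and for $\rho\in(0,1)$ replace $\tau_j$ by
\[
\tau_j^\rho=\inf\Big\{t\ge\tau_j;\ t-\tau_j+\max_{[\tau_j,t]}X-\min_{[\tau_j,t]}X=(1-2^{-j})\rho\Big\}.
\]
The left side is continuous and increasing in $t$, and nonincreasing in $\tau_j$. The thresholds increase strictly with $j$. So the $\tau_j^\rho$ increase strictly while finite, and they define a scheme $\hat X^\rho$.

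For fixed $n$, the error $X-\hat X^\rho$ is bounded uniformly in $\rho$, and it converges to $D$ at every $t>0$ as $\rho\to0$. Moreover $\tau^\rho_j>\tau_j$ for finite $\tau_j$ with $j\ge1$, and $\Gamma$ is continuous. Hence $J_n[\hat X^\rho]\to J_n'$ almost surely. Under the hypothesis of part 3 the convergence is dominated by a multiple of the integrable variable $\langle Y\rangle_\sigma+J_n'$.

Taking limits in (\ref{up}) in the same order as before, we get
\[
\inf_{\hat X}\E\big[(J_n[\hat X]/\lambda_n-I_n)^+\wedge1\big]\to0 .
\]
Under the hypothesis of part 3 the truncation at $1$ can be omitted. Together with Step~3, this proves parts 2 and 3. \hfill////

\begin{rem}\upshape
For monotone costs, part 2 allows $Y$ to jump at predictable times, a case left out of the attainment results of \cite{F}. For general costs the hypothesis of part 2 cannot be dropped. Let $X$ be a Brownian motion, $\sigma=1$ and $\langle Y\rangle=1_{[1,\infty)}$. Let trades in $\delta_n\mathbb Z$ be free and all others forbidden, where $\delta_n\downarrow0$. Then $\lambda_n=\delta_n^2/12$ and $I_n=0$. However, $J_n\ge\mathrm{dist}(X_1-\xi_0,\delta_n\mathbb Z)^2$, which is not $o(\lambda_n)$ in probability.
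\end{rem}

\section{Efficiency for power costs}
Here $m=1$ and $q=2/(2-\beta)$. We allow $\mathcal I=\infty$. With $\nu=\min_{y>0}(y^{-q}+y)$, we have
\begin{equation}\label{young}
\inf_{y>0}\{\alpha y^{-q}+\kappa y\}=\nu\,\alpha^{1/(1+q)}\kappa^{q/(1+q)}.
\end{equation}
We call a sequence of schemes \emph{consistent} if $\E[C_\beta[X^n]]<\infty$ for each $n$ and $\langle Z[X^n]\rangle_\sigma\to0$ in probability.

\subsection{The case of unrestricted schemes}
\begin{thm}\label{power}
Let $\beta\in[0,1]$. Every consistent sequence satisfies (\ref{prod}) with $\mu=\mu_\beta$ given by (\ref{mu}).
\end{thm}
{\it Proof: }The cost $c(h)=\kappa|h|^\beta1_{\{h\ne0\}}$ is even and subadditive. Substitute $r=h/w$ and $y=h^{\beta-1}/w$ in (\ref{even}). The expression to be minimized becomes $M_\beta(r)y^{-q}+\kappa y$, where
\[
M_\beta(r)=\tfrac1{12}(1+r^2)\,r^{-q(1-\beta)}.
\]
The infimum of $M_\beta$ is $\mu_\beta$. It is attained at $r=\sqrt{1-\beta}$ if $\beta<1$, and approached as $r\to0$ if $\beta=1$. So for any positive $\kappa_n\to0$, (\ref{young}) gives
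\[
\lambda_n=\nu\mu_\beta^{1/(1+q)}\kappa_n^{q/(1+q)},\qquad L_n(k,\gamma)=k^{1/(1+q)}\gamma^{q/(1+q)} .
\]
Thus $I_n$ does not depend on $n$ and has expectation $\mathcal I$. We may assume $\mathcal I>0$.

Write $b_n=\E[C_\beta[X^n]]$ and $Q_n=\E[\langle Z[X^n]\rangle_\sigma]$. Suppose that $b_n$ is bounded along a subsequence. If $\kappa_n\to0$ slowly enough, then $J_n[X^n]/\lambda_n\to0$ in probability along it, contrary to Theorem~\ref{main}. Hence $b_n\to\infty$.

Fix $y>0$ and take $\kappa_n=(y/b_n)^{1+q}$. By Theorem~\ref{main} and Fatou's lemma, $\liminf(Q_n+\kappa_nb_n)/\lambda_n\ge\mathcal I$. That is,
\[
y^{-q}\liminf_{n\to\infty}b_n^qQ_n+y\ge\nu\mu_\beta^{1/(1+q)}\mathcal I .
\]
Minimize over $y$ using (\ref{young}). \hfill////

\medskip
An efficient scheme waits for a hitting time and then closes only a fixed fraction of the gap.

\begin{thm}\label{explicit}
Let $\beta\in[0,2)$, $\langle Y\rangle=K\cdot A$ and $\Gamma=SK$, with $S$ and $K$ positive and continuous. Suppose that $K$, $S$ and $1/S$ are bounded up to $\sigma$, and that $\E[A_\sigma+B_\sigma]<\infty$. For $r\in(0,1]$ and $\epsilon_n\downarrow0$, define $X^n$ by $\xi_0=X_0$ and
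\begin{align*}
\tau_{j+1}&=\inf\{t>\tau_j;\ |X_t-\xi_j|=\epsilon_nS_t^{1/(4-\beta)}\},\\
\xi_{j+1}&=\xi_j+\frac{2r}{1+r}(X_{\tau_{j+1}}-\xi_j).
\end{align*}
Then $X^n$ is consistent and
\[
\lim_{n\to\infty}\E[C_\beta[X^n]]^q\,\E[\langle Z[X^n]\rangle_\sigma]=M_\beta(r)\,\mathcal I^{1+q}.
\]
Hence the best constant in (\ref{prod}) over consistent sequences is $\mu_\beta$ for $\beta\in[0,1]$ and $0$ for $\beta\in(1,2)$. For $\beta<1$ it is attained with $r=\sqrt{1-\beta}$.
\end{thm}
{\it Proof: }Put $U=S^{1/(4-\beta)}$ and $\varrho=(1-r)/(1+r)$. Each trade multiplies $D$ by $\varrho<1$. By continuity of $X$ and $U$, the $\tau_j$ do not accumulate. Let $N^n_t=\epsilon_n^2\sum_{\tau_j\le t}U_{\tau_j}^2$. It\^o's formula gives
\begin{align*}
(1-\varrho^2)N^n_t&=A_t+2\int_0^tD\,\dd X-D_{t+}^2,\\
6\int_0^tD^2\dd A&=(1-\varrho^4)\epsilon_n^2\int_0^tU^2\dd N^n-4\int_0^tD^3\dd X+D_{t+}^4 .
\end{align*}
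Since $|D|\le\epsilon_nU$, the first identity shows that $(1-\varrho^2)N^n\to A$ uniformly on $[0,\sigma]$, in $L^1$.

This mode of convergence of increasing processes is preserved when we integrate a bounded continuous process. Indeed, approximation by step functions gives convergence in probability, and the terminal values are uniformly integrable. Applying this to $U^2$ and then to $K$, and separately to $SKU^{\beta-2}=KU^2$, we get
\[
\epsilon_n^{-2}\E[\langle Z[X^n]\rangle_\sigma]\to\frac{1+\varrho^2}6\,\mathcal I,\qquad
\epsilon_n^{2-\beta}\E[C_\beta[X^n]]\to\frac{(1-\varrho)^\beta}{1-\varrho^2}\,\mathcal I .
\]
These limits give the stated product. For $\beta\ge1$, let $r\to0$. \hfill////

\subsection{The case of restricted bias}
The constants of \cite{F} arise from the face $2w=a+b$ of the region in (\ref{mono}). On this face both barriers send the error to the same point. The next theorem contains the lower bounds of \cite[Section~4]{F} for $\beta>0$. The case $\beta=0$ is contained in Theorem~\ref{power}.

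\begin{thm}\label{restricted}
Let $\beta\in(0,2)$. Every consistent sequence with (\ref{ratio}) satisfies (\ref{prod}), with $\mu=1/6$ if $\beta\le1$ and $\mu=1/18$ if $\beta>1$.
\end{thm}
{\it Proof: }For $c(h)=\kappa|h|^\beta$, put $\Lambda^\circ(c)=\inf_{a,b>0}G_c(a,b,\frac{a+b}2)$. Since $V(a,b,\frac{a+b}2)=(a^2+ab+b^2)/18$, scaling $(a,b)$ shows that $\Lambda^\circ(c)=\inf_y\{\mu y^{-q}+\kappa y\}$, where
\[
\mu=\inf_{a+b=1}\tfrac1{18}(1-ab)(a^{\beta-1}+b^{\beta-1})^q .
\]
For $\beta\le1$ both factors are least at $a=b$, and $\mu=1/6$. For $\beta>1$, Jensen's inequality for $x\mapsto x^{-1/q}$ gives
\[
(a^{\beta-1}+b^{\beta-1})^q\ge(a^3+b^3)^{-1}=(1-3ab)^{-1}.
\]
Letting $b\to0$, we see that $\mu=1/18$.

Scale so that $\Lambda^\circ(c)=1$. Fix $y\in\R$ and repeat the connectedness argument in the proof of Theorem~\ref{closed}, testing only pairs with this $y$. If there are violations on both sides of $y$, then $r_1<y<r_3$. Projecting the two other points onto $[r_1,r_3]$ gives a band with $l=u=y$ and $G_c<1$, which is impossible. So there is $\theta$ with
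\[
v_\theta(y+h)-v_\theta(y)\le c(h)\qquad\text{for all }h .
\]
The set of such pairs $(y,\theta)$ is closed. Hence the least such $\theta$ is a Borel function $\theta(y)$.

On $(\tau_{j-1},\tau_j]$ apply the It\^o--Tanaka formula to $v_{\theta(y)}(D)$, with $y=X_{\tau_{j-1}}-\xi_{j-1}$. Its increment over the whole interval is at most $c(X_{\tau_j}-X_{\tau_{j-1}})$. The functions $v_\theta$ and $v_\theta'$ are uniformly bounded, so the first and last intervals meeting $(s,t]$ contribute at most a constant. This proves part 1 of Lemma~\ref{path} with $\Lambda^\circ$ in place of $\Lambda$ and $X_{\tau_j}-X_{\tau_{j-1}}$ in place of $h_j$.

With the same replacements, $L_n(k,\gamma)=k^{1/(1+q)}\gamma^{q/(1+q)}$, and Steps 2 and 3 give part 1 of Theorem~\ref{main}. By (\ref{ratio}), restoring $h_j$ multiplies the cost by a factor tending to $1$ in probability. So that lower bound persists. The argument of Theorem~\ref{power} now applies with $\mu$ in place of $\mu_\beta$. \hfill////

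\begin{rem}\upshape
Unbiased schemes, for which $\xi_j=X_{\tau_j}$, satisfy (\ref{ratio}) with the convention $0/0=1$. For every $\beta\in(0,2)$, the constant of Theorem~\ref{restricted} is strictly larger than the best constant in Theorem~\ref{explicit}. So in the setting of Theorem~\ref{explicit} with $\mathcal I>0$, condition (\ref{ratio}) excludes every efficient sequence.
\end{rem}

\end{document}
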